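\documentclass[runningheads,envcountsame,envcountsect]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\idx}{\mathit{idx}}
\newcommand{\val}{\mathit{val}}

\begin{document}

\title{Complete Reasoning with Free Function Symbols over the Standard Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Free function symbols with integer values are a central obstacle to complete
theorem proving modulo linear arithmetic. The completeness results of Baumgartner
and Waldmann over the standard integers require that such symbols are applied to
ground terms only. We determine the signatures for which this requirement can be
dropped. We consider many-sorted clauses in which integer variables may be compared
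but not added, while all other integer terms are subject to arbitrary linear
constraints. For these clauses, a refutationally complete procedure exists if and
only if no cycle of function symbols leads to an integer sort. Satisfiability is
decidable if and only if there is no cycle at all, and it is
\textsc{Tower}-complete when the acyclic signature is part of the input. For
multi-dimensional arrays with separate index and element sorts it is
\textsc{NExpTime}-complete. The proofs rest on a new elimination theorem for
quantifiers over integer-valued functions of any arity in Presburger arithmetic.
\end{abstract}

\section{Introduction}
Verification conditions routinely combine arithmetic with free function symbols
whose values are integers, such as the contents of an array or the time stamp of a
message. Their intended models interpret the integer sorts by $\Z$. Under this
semantics the unsatisfiable formulas are not recursively enumerable~\cite{Halpern},
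so one has to ask on which inputs a theorem prover can be complete at all.

The general completeness theorem for hierarchic superposition~\cite{BGW,BW} has two
hypotheses. The background theory must be compact, and the input must be
sufficiently complete, that is, it must force every ground integer term to be equal
to a term of the background theory. Baumgartner and Waldmann~\cite{BW} describe
completeness in the presence of integer-valued free symbols as a major open
challenge. They remove both hypotheses for a fragment in which integer variables may
be compared, and in which integer-valued free symbols occur in ground terms only.
In that fragment these symbols amount to finitely many unknown integers.

A small example shows what changes when they are applied to variables. Let $\idx$
and $\val$ be two sorts that both denote $\Z$, let $\op a:\idx\to\val$, and let
$\beta$ be a constant of sort $\val$. The clauses
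\[
 x\approx y\lor \op a(x)\not\approx\op a(y),\qquad 0\le\op a(x),\qquad \op a(x)\le\beta
\]
are unsatisfiable by the pigeonhole principle. Yet every finite set of their ground
instances is satisfiable, and the whole set has a model in which $\beta$ is a
non-standard integer. Neither instantiation nor first-order axioms for arithmetic can
refute it. Satisfiable sets are difficult too. The formula
\[
 0\le x<y<z\;\to\; \op b(x,z)>2\cdot\op b(y,z)\,\land\,\op b(y,z)>\op b(x,y)\,\land\,\op b(x,y)>0
\]
has the model $\op b(x,y)=3^{y^2-x}$ (for $0\le x<y$). All its models grow at least
exponentially, so none is definable in linear arithmetic.

In this paper we find the exact limit of complete reasoning for such clauses in terms
of the signature. As in~\cite{BW}, we restrict arithmetic on variables: they may be
compared, but not added. Free symbols may have any arity, may be nested and applied
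to variables, and their values may be combined by arbitrary linear constraints.
Consider the graph that has an edge from each argument sort of a free function symbol
to its result sort. If it has no cycle, unsatisfiability is decidable. If it has
cycles, but no integer sort can be reached from them, unsatisfiability is undecidable
but recursively enumerable. In all other cases it is $\Pi^1_1$-complete, so that no
sound and complete calculus exists (Thm.~\ref{thm:main}). In the first two cases we
translate the input into finitely many clause sets without arithmetic, to which any
complete first-order prover can be applied.

The main step concerns infinite systems of linear inequations whose unknowns are
indexed by tuples of natural numbers. We show that a solvable system has a solution
whose digits, in a suitable base, are given by a finite table
(Sect.~\ref{sec:systems}). We then use this result to remove the integer sorts from a
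clause set one at a time (Sect.~\ref{sec:elim}).
Sections~\ref{sec:complete}--\ref{sec:arrays} contain the classification and the
complexity results.

\paragraph{Related Work.}
Without arithmetic, acyclic (or stratified) signatures have finitely many ground
terms, which makes them decidable~\cite{ARS,Korovin}. Finite instantiation extends to
several fragments with integers: the array property fragment~\cite{BMS}, the finite
essentially uninterpreted fragment and its extensions~\cite{GdM}, and the fragments
of~\cite{HVW}. Their guards may contain $x\le y$ for quantified variables, but not
$x<y$. The first example shows that the method cannot go further. Voigt~\cite{Voigt}
handles strict comparisons over the reals by Ramsey's theorem, for free predicate
symbols. Elad and Shoham~\cite{ES} decide stratified formulas with restricted loops
at a sort that carries an axiomatized order rather than standard arithmetic. The
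calculus of~\cite{ALASCA} is complete with respect to an axiomatization of linear
arithmetic, which has non-standard models.

Our elimination theorem generalizes the elimination of Ramsey quantifiers from
Presburger arithmetic~\cite{SS,DI,BGLZ}. Those quantifiers ask for an infinite
sequence of vectors, that is, for unary functions. The result of~\cite{BGLZ} also
permits a witness for each pair of vectors, but it cannot relate the witnesses of
different pairs, as the second example does. Infinite constraint systems with symmetry
are studied in~\cite{KKOT} for finite value domains, using a form of Ramsey's theorem,
and in~\cite{GHL} for linear inequations. The latter work allows infinite sums and
asks for finitely supported solutions, and its integer problem is undecidable.

Several classical ideas enter our proofs. We sort quantities by order of magnitude as
in Hahn's embedding theorem, and we make ratios homogeneous by Ramsey's theorem as
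Bukh and Matou\v{s}ek~\cite{BM} do for sequences. Lemma~\ref{lem:uniform} adapts the
coloring argument behind Rado's theorem on inhomogeneous equations~\cite{Rado}.
Section~\ref{sec:elim} generates models from indiscernibles in the manner of
Ehrenfeucht and Mostowski~\cite{EM}.

\section{Clauses and Sort Graphs}
\label{sec:prelim}
We use many-sorted clause logic with equality $\approx$. Signatures and clause sets
are finite. Every sort is an \emph{integer sort} or a \emph{free sort}. Each integer
sort has its own copy of the numerals (written in binary), of the \emph{arithmetic
operators} $+$, $-$ and multiplication by a numeral, and of the predicates $<$ and
``congruent to $c$ modulo $M$''. All other function and predicate symbols are
\emph{free}, and they may have any argument and result sorts. Free constants of an
integer sort are called \emph{parameters}. We assume that every free sort has a
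constant.

A \emph{standard interpretation} interprets each integer sort by $\Z$ with its usual
operations. A clause set is \emph{$\Z$-satisfiable} if it has a standard model. We
will often use that clauses are preserved under substructures.

\begin{definition}[Plain clause]
A clause is \emph{plain} if no variable is an immediate argument of an arithmetic
operator.
\end{definition}
For example, the atoms $x<y$, $\;x\equiv 1 \pmod 2$, and
$z<\op f(x,y)+3\cdot\op g(\op h(x)+1)$ may occur in plain clauses, with either sign.
The term $x+1$ may not.

\begin{definition}[Sort graph]
The \emph{sort graph} of a signature has an edge $\xi\to\xi'$ whenever some free
function symbol has an argument of sort $\xi$ and the result sort $\xi'$. The
signature is \emph{acyclic} if this graph has no cycle (loops count as cycles). It is
\emph{admissible} if no integer sort lies on a cycle or is reachable from one.
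\end{definition}
Predicate symbols are unrestricted, and admissible signatures include those of pure
first-order logic. A problem with a single integer sort should first be given its
finest sorting: assign a new integer sort to each integer position and variable, and
merge only the sorts that must agree. This does not affect $\Z$-satisfiability.

The linear integer arithmetic fragment of~\cite[Sect.~11]{BW}, which contains their
ground background-sorted term fragment over $\Z$, reduces to plain clauses over
admissible signatures. Its only non-plain literals are positive literals $s<x+k$ with
$k\ge0$. For $k\ge1$, such a literal can be replaced by
$\neg(x<z_1)\lor\dots\lor\neg(z_{k-1}<z_k)\lor s<z_k$ with new variables $z_i$. Its
integer-valued free symbols occur in ground terms only. Replacing these terms by
parameters and adding the ground clauses for functional consistency removes all edges
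into the integer sort.

\section{Linear Systems over an Infinite Index Set}
\label{sec:systems}
Let $\omega=\{1,2,\dots\}$. We write $[\omega]^m$ for the set of strictly increasing
tuples $J=(J_1,\dots,J_m)$ over $\omega$, and we put $J_0=0$.

An \emph{object} consists of a symbol from a given finite set and a tuple of
\emph{indices} from $\omega$, whose length is determined by the symbol. Two objects
have the same \emph{type} if they have the same symbol and the same relations
$<,=,>$ hold between corresponding indices. Tuples of objects of a fixed length are
regarded as objects by concatenating their indices. A function or relation on objects
is \emph{uniform} if it depends on types only. A \emph{stretching} is a strictly
increasing map $h:\omega\to\omega$. It acts on objects and preserves their types.

An object is determined by its type and its set of indices. Applying Ramsey's
theorem~\cite{Ramsey} once for each of the finitely many types therefore gives:

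\begin{lemma}
\label{lem:ramsey}
For every coloring $\kappa$ of objects with finitely many colors there is a
stretching $h$ such that $o\mapsto\kappa(ho)$ is uniform.
\end{lemma}

For a total preorder $\preceq$ we denote its strict part by $\prec$ and its
equivalence by $\sim$. The \emph{stem length} of a uniform total preorder on
$[\omega]^m$ is the least $p\in\{0,\dots,m\}$ such that any two tuples with the same
first $p$ entries are equivalent.

\begin{lemma}
\label{lem:stem}
Let $\preceq$ be a well-founded uniform total preorder on $[\omega]^m$ with stem
length $p\ge1$. If $J$ and $J'$ have the same first $p-1$ entries and $J_p<J'_p$,
then $J\prec J'$.
\end{lemma}
\begin{proof}
Replace the entries after position $p$ in both tuples by one common sequence of
numbers above $J'_p$. This does not change the classes of $J$ and $J'$, and all pairs
obtained in this way have the same type. So all pairs as in the statement are related
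in the same way. They are not related by $\sim$, since $p$ is minimal, and not by
$\succ$, since $\preceq$ is well-founded. \qed
\end{proof}

Linear equations, unlike inequations, can always be solved uniformly.

\begin{lemma}
\label{lem:uniform}
Let $G$ be an abelian group. For every object $q$ from a union of types, let an
equation
\[
 \textstyle\sum_j a_j(q)\,X(o_j(q))=b(q)
\]
be given, where the $o_j(q)$ are objects whose indices occur in $q$. Suppose that the
number of summands, the integers $a_j(q)$, the element $b(q)\in G$, and the types of
the $o_j(q)$ depend only on the type of $q$. If the equations have a common solution
$X$ with values in $G$, then they have a uniform one.
\end{lemma}
\begin{proof}
The uniform solutions correspond to the solutions of a finite system $Ay=b$, which has
one row for each of the $r$ types of $q$ and one unknown for each type of $o$. Suppose
that $b\in G^r$ is not in the image of $A$. Homomorphisms into $\R/\Z$ separate the
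elements of any abelian group. Hence there is a homomorphism $\chi:G^r\to\R/\Z$ that
vanishes on the image of $A$ and has $\chi(b)\ne0$. Write $\chi(z)=\sum_i\chi_i(z_i)$.

Let $\varepsilon>0$, cut $\R/\Z$ into finitely many arcs of length at most
$\varepsilon$, and color $o$ by the arcs that contain
$\chi_1(X(o)),\dots,\chi_r(X(o))$. Take $h$ from Lemma~\ref{lem:ramsey}. Using indices
from $h(\omega)$ only, choose an object $q_i$ for each row $i$ and an object $o_\tau$
of each type $\tau$. Put $y_\tau=X(o_\tau)$, and let $\tau(i,j)$ be the type of
$o_j(q_i)$. Then
\[
 \chi(b)=\chi(b-Ay)=\sum_{i,j}a_j(q_i)\bigl(\chi_i(X(o_j(q_i)))-\chi_i(X(o_{\tau(i,j)}))\bigr).
\]
Each difference is within $\varepsilon$ of $0$, and the coefficients do not depend on
$\varepsilon$. So $\chi(b)=0$, a contradiction. \qed
\end{proof}

We now turn to inequations. Fix $m\ge1$ and finitely many function symbols of arity at
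most $m$. Let $\alpha_1,\dots,\alpha_r$ be the nullary ones. An \emph{unknown} is an
object $f(i_1,\dots,i_k)$ with $i_1,\dots,i_k\in\omega$. A \emph{form} is an expression
$a_0+\sum_j a_jf_j(\bar x_j)$ with integer coefficients, where the $\bar x_j$ are
tuples over the variables $x_1,\dots,x_m$. An \emph{instance} of a form $\ell$ is an
object $(\ell,J)$ with $J\in[\omega]^m$. It denotes the linear expression in the
unknowns that is obtained by substituting $J_i$ for $x_i$.

\begin{definition}[Linear system]
A \emph{linear system} is a pair $(E,P)$ of finite sets of forms such that $P$ contains
the form $1$ and all forms $f(\bar x)$. We write $W$ for the set of instances of forms
in $P$. A \emph{solution} is a map $\nu$ from the unknowns to $\Z$ such that $\nu(e)=0$
for all instances $e$ of forms in $E$, and $\nu(w)>0$ for all $w\in W$.
\end{definition}
Note that every unknown is denoted by some element of $W$. We will describe solutions
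by two uniform pieces of data. The first is a preorder that sorts $W$ by order of
magnitude. The second gives the digit $c(w,u)$ of the unknown $u$ at the magnitude
of~$w$.

\begin{definition}[Certificate]
\label{def:cert}
Let $\preceq$ be a uniform total preorder on $W$, and let $c$ be a uniform function
that assigns an integer $c(w,u)$ to every $w\in W$ and every unknown $u$. Extend
$c(w,\cdot)$ linearly to expressions by letting $c(w,1)$ be $1$ if $w$ is minimal and
$0$ otherwise. We call $(\preceq,c)$ a \emph{certificate} for $\bar a\in\Z^r$ if
\begin{enumerate}[\rm(i)]
\item all instances of the forms $1,\alpha_1,\dots,\alpha_r$ are minimal,
\item below each $w\in W$ there are only finitely many $\sim$-classes,
\item for all $v,w\in W$ and all instances $e$ of forms in $E$,
\[
 c(w,e)=0,\qquad c(w,v)=0\text{ if }v\prec w,\qquad c(w,v)>0\text{ if }v\sim w,
\]
\item $c(w,\alpha_i)=a_i$ for all $i$ and all minimal $w$.
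\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem:sufficient}
If there is a certificate for $\bar a$, then there is a solution with
$\nu(\bar\alpha)=\bar a$.
\end{lemma}
\begin{proof}
By (ii) we can list representatives of all classes in a finite or infinite sequence
$w_0\prec w_1\prec\cdots$. By uniformity, the numbers $|c(w,v)|$ with $v,w\in W$ have a
maximum $C$. Let $B=C+1$ and define
\[
 \nu(u)=\textstyle\sum_{n\ge0}c(w_n,u)\,B^n .
\]
The sum is finite by (iii), because $u$ is denoted by an element of $W$. As $w_0$ is
the only minimal representative, the same equation holds for every linear expression
in place of $u$. Hence $\nu(e)=0$ and $\nu(\alpha_i)=c(w_0,\alpha_i)=a_i$. If
$v\sim w_n$, then $\nu(v)\ge B^n-C(1+B+\dots+B^{n-1})=1$. \qed
\end{proof}

\begin{lemma}
\label{lem:necessary}
If there is a solution with $\nu(\bar\alpha)=\bar a$, then there is a certificate for
$\bar a$.
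\end{lemma}
\begin{proof}
For every stretching $h$, the map $u\mapsto\nu(hu)$ is a solution with the same values
$\bar a$. Fix a metric on the compact space $[0,\infty]$. For $n\ge1$, cut this space
into finitely many sets of diameter at most $1/n$, and color each pair $(v,w)\in W^2$
by the set that contains $\nu(v)/\nu(w)$. Lemma~\ref{lem:ramsey} yields a solution
$\nu_n$ in which these ratios vary by at most $1/n$ within each type. Pass to a
subsequence along which the ratio converges for one pair of each type. Then
\[
 \rho(v,w)=\lim_{n\to\infty}\nu_n(v)/\nu_n(w)\in[0,\infty]
\]
exists for all pairs and depends on their type only, and the rate of convergence can
be bounded independently of the pair.

Define $v\preceq w$ by $\rho(v,w)<\infty$. This is a uniform total preorder, and
$v\prec w$ holds if and only if $\rho(v,w)=0$. Since all $\nu_n(w)$ are at least $1$,
an instance $w$ is minimal if and only if $\lim_n\nu_n(w)$ is finite. This gives (i).
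As the values are integers, we can fix an $n_0$ with the following two properties:
\begin{itemize}
\item $\nu_{n_0}(v)<\nu_{n_0}(w)$ whenever $v\prec w$;
\item $\nu_{n_0}(v)=\lim_n\nu_n(v)$ for all minimal $v$.
\end{itemize}
By the first property there are fewer than $\nu_{n_0}(w)$ classes strictly below $w$.
This gives (ii).

Whether $w$ is minimal depends on its type only, so we can define $c$ separately in
two cases.

Case 1: $w$ is minimal. Consider the equations $c(w,e)=0$ and
$c(w,v)=\lim_n\nu_n(v)$, for all $e$ and all minimal $v$ and $w$. They have the shape
required in Lemma~\ref{lem:uniform}, and $c(w,u)=\nu_{n_0}(u)$ solves them in $\Z$. So
they have a uniform solution in $\Z$. It satisfies (iii) for minimal $w$, and it
satisfies (iv).

Case 2: $w$ is not minimal. Consider the equations $c(w,e)=0$ and $c(w,v)=\rho(v,w)$,
for all $e$, all non-minimal $w$, and all $v\preceq w$. For fixed $w$, the linear
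expressions $t$ with real coefficients for which $\nu_n(t)/\nu_n(w)$ has a finite
limit form a real vector space, and the limit is a linear functional on it. It maps
$1$ and every $e$ to $0$, and it maps every $v\preceq w$ to $\rho(v,w)$. Extending it
arbitrarily to a linear functional on all expressions, for each $w$, solves the
equations in $\R$. By Lemma~\ref{lem:uniform} they have a uniform solution in $\R$,
which satisfies (iii) for non-minimal $w$. For uniform $c$, these conditions form a
finite system of homogeneous linear equations and strict inequations with integer
coefficients. Having a real solution, it has a rational one, and hence an integer one.
\qed
\end{proof}

It remains to turn (ii) into a finite condition. For $\ell\in P$, let $p(\ell)$ be the
stem length of the restriction of $\preceq$ to the instances of $\ell$. The
\emph{height} of an instance is $\hgt(\ell,J)=J_{p(\ell)}$.

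\begin{lemma}
\label{lem:height}
A uniform total preorder on $W$ satisfies Def.~\ref{def:cert}\,(ii) if and only if
$\hgt(v)<\hgt(w)$ implies $v\prec w$.
\end{lemma}
\begin{proof}
The instances of height at most $j$ fall into finitely many classes, which proves the
``if'' part. Conversely, assume (ii), so that $\preceq$ is well-founded. Suppose that
$\hgt(v)<\hgt(w)=j$ and $w\preceq v$. Let $h_n$ be the stretching that adds $n$ to all
indices from $j$ on. Then $h_nv\sim v$, and by uniformity $h_nw\preceq h_nv$. By
Lemma~\ref{lem:stem} we have $h_0w\prec h_1w\prec\cdots$. So there are infinitely many
classes below $v$, a contradiction. \qed
\end{proof}

\begin{theorem}[Elimination of function quantifiers]
\label{thm:qe}
Let $\varphi$ be a Boolean combination of atoms $x_i<x_j$ and $x_i\approx x_j$ and of
linear equations, inequations, and congruences in parameters $\bar\alpha$ and terms
$f(\bar x)$. Let $m\ge1$ bound the number of variables and all arities. Then
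\[
 \exists f_1:\omega^{k_1}\to\Z\;\cdots\;\exists f_s:\omega^{k_s}\to\Z\;\;
 \forall x_1,\dots,x_m\in\omega.\;\varphi
\]
is effectively equivalent to a finite disjunction of existentially quantified
conjunctions of linear equations and inequations, with free variables $\bar\alpha$. The
disjuncts are the outputs of a nondeterministic algorithm whose running time is
polynomial in $|\varphi|\cdot m^m$.
\end{theorem}
\begin{proof}
The formula $\varphi$ holds for all tuples if and only if each of its $m^m$ instances
$\varphi\sigma$, where $\sigma$ maps $\{x_1,\dots,x_m\}$ to itself, holds for all
increasing tuples. By Lemma~\ref{lem:ramsey} we may assume that the linear terms in the
atoms of these instances have constant signs and constant residues on increasing
tuples. Guess the signs and residues and check that they make every $\varphi\sigma$
true. Express ``$t$ has residue $c$ modulo $M$'' as $t-c-M\cdot g(x_1,\dots,x_m)=0$ with
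a new symbol $g$. Write every symbol, including the parameters, as the difference of two
new symbols with positive values. The result is a linear system.

By Lemmas~\ref{lem:sufficient} and~\ref{lem:necessary} it suffices to describe its
certificates. Guess $\preceq$ as a set of types of pairs. Transitivity is checked on
the types of triples. Totality, (i), the stem lengths, and the condition of
Lemma~\ref{lem:height} depend on types of pairs only. Conditions (iii) and (iv) form a
finite conjunction of linear constraints on the values of $c$ at the types of pairs
$(w,u)$. Output this conjunction, together with the equations that express the original
parameters as differences. There are at most $(3m)^{3m}$ ways to order $3m$ indices,
which gives the time bound. \qed
\end{proof}

\section{Eliminating an Integer Sort}
\label{sec:elim}
An integer sort plays two roles. Its elements are numbers that satisfy linear
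constraints, and they are positions at which further free symbols are evaluated. We
separate the two. Theorem~\ref{thm:qe} takes care of the numbers, and the positions
become an abstract linear order, with axioms that leave enough room for the numbers.

To state these axioms we add to the signature an auxiliary sort $\iota$, which is
neither free nor an integer sort. It has a predicate $<$, and no function symbol or
constant has the result sort $\iota$. Standard interpretations interpret it as
$(\omega,<)$. Initially $\iota$ is unused. An \emph{$\omega$-ground} term is a
variable-free term that may contain elements of $\omega$ as constants of sort $\iota$.
If $I$ is a standard model and $h$ is a stretching, then restricting $\iota$ to
$h(\omega)$ and renaming $h(i)$ to $i$ gives a standard model again.

Let $N$ be a set of plain clauses over an admissible signature with at least one
integer sort. Choose an integer sort $\xi$ that is not reachable from any other. Call
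a sort \emph{lower} if it is $\iota$ or has a non-empty path to $\xi$. No lower sort is
an integer sort or lies on a cycle. A free function symbol whose result sort is $\xi$
or lower has only lower argument sorts.

We first separate the arithmetic on $\xi$ from the rest. Consider the maximal terms $t$
of sort $\xi$ in $N$ whose top symbol is a numeral or an arithmetic operator. Since $N$
is plain, the variables $\bar y$ of $t$ have lower sorts. Replace $t$ by
$\op g(\bar y)$ with a new symbol $\op g$, and collect the equations
$\op g(\bar y)\approx t$ in a set $D$. Add to $D$ an equation $\op o\approx0$ with a
new constant $\op o$. Let $M\ge1$ be a common multiple of the moduli used on $\xi$, and
express all congruence literals on $\xi$ by the predicates $R_c$ for ``congruent to $c$
modulo $M$'' (subscripts are read modulo $M$). Call the rewritten clause set $N_0$.
Then $N$ is $\Z$-satisfiable if and only if $N_0\cup D$ is, and the only interpreted
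symbols on $\xi$ in $N_0$ are $\approx$, $<$, and the $R_c$.

A \emph{mark} is an $\omega$-ground term of sort $\xi$ with a free top symbol. Marks
have bounded depth, so only finitely many skeletons remain when their indices are
erased. We regard marks as objects, with the skeletons as symbols. Let $n$ be twice the
largest number of index occurrences in a mark. A \emph{pattern} is built like a mark,
but with variables from $\bar x=(x_1,\dots,x_n)$ in place of the indices. Any two marks
can be written as $t(J)$ and $t'(J)$ for patterns $t,t'$ and one $J\in[\omega]^n$.

\begin{definition}[Profile]
A \emph{profile} $\pi$ assigns a residue modulo $M$ to every type of marks, and a sign
from $\{-,0,+\}$ to every type of quadruples of marks. A map $\nu$ from marks to $\Z$
\emph{realizes} $\pi$ if it satisfies all $\omega$-ground instances of $D$, every
$\nu(s)$ has the assigned residue, and every
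$(\nu(s_1)-\nu(s_2))-(\nu(s_3)-\nu(s_4))$ has the assigned sign.
\end{definition}
Taking the skeletons as function symbols, realizability is a statement of the kind
treated in Thm.~\ref{thm:qe}, so it is decidable. Fix a realizable profile $\pi$. It
determines the order of any two marks (take $s_3=s_4$). A \emph{gap} is a pair
$d=(t,t')$ of patterns for which $\pi$ prescribes $t(J)<t'(J)$. This does not depend on
$J\in[\omega]^n$. Its \emph{width} in a realization $\nu$ is
\[
 \nu_d(J)=\nu(t'(J))-\nu(t(J))\ge1 .
\]
Comparing the widths of $d$ defines a well-founded uniform total preorder on
$[\omega]^n$, which is determined by $\pi$. Let $p(d)$ be its stem length. If $p(d)=0$,
the width is constant and we call $d$ \emph{rigid}. If $p=p(d)\ge1$, the width depends
only on $J_1,\dots,J_p$. By Lemma~\ref{lem:stem} it increases strictly with $J_p$, and
its residue modulo $M$ is constant. Hence
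\begin{equation}
\label{eq:width}
 \nu_d(J)\ge1+M\,(J_p-J_{p-1}-1).
\end{equation}
The widths of the rigid gaps form the \emph{width vector} of $\nu$. By
Thm.~\ref{thm:qe}, with one parameter for each rigid gap, the set of width vectors of
the realizations of $\pi$ is effectively Presburger definable. By Dickson's lemma it
has finitely many componentwise minimal elements, and so these can be computed.

For a pattern $t$ with residue $c$, let $\mathrm{Chain}(t;u_1,\dots,u_k)$ abbreviate
the conjunction of $t<u_1<\dots<u_k$ and $R_{c+j}(u_j)$ for $1\le j\le k$.

\begin{definition}
\label{def:Npi}
Let $\pi$ be a realizable profile and $\bar a$ one of its minimal width vectors. Turn
$\xi$ into a free sort, and turn $<$ on $\xi$ and the $R_c$ into free predicates. The
set $N_{\pi,\bar a}$ consists of $N_0$ and the clause forms of the following
statements. Items (b)--(e) carry the guard $x_1<\dots<x_n$, and each use of an item has
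its own new symbols $\op u_j$.
\begin{enumerate}[\rm(a)]
\item $<$ is a strict linear order on $\xi$, and the $R_c$ are pairwise disjoint.
\item All atoms $t<t'$, $t\approx t'$, and $R_c(t)$ on patterns that $\pi$ prescribes.
\item For each rigid gap $(t,t')$, with entry $a$ in $\bar a$:
 $\mathrm{Chain}(t;\op u_1(\bar x),\dots,\op u_{a-1}(\bar x))$, and
 $\op u_j(\bar x)<t'$ for all $j$.
\item For each gap $(t,t')$ with stem length $p\ge1$:
\begin{align*}
 x_{p-1}<y<x_p&\;\to\;\mathrm{Chain}(t;\op u_1(\bar x,y),\dots,\op u_M(\bar x,y))
   \land\op u_M(\bar x,y)<t',\\
 x_{p-1}<y<y'<x_p&\;\to\;\op u_M(\bar x,y)<\op u_1(\bar x,y').
\end{align*}
 The bound $x_{p-1}$ is omitted if $p=1$.
\item For each pattern $t$: the statements in (d) without the bounds $x_{p-1}$, $x_p$,
 and $t'$; and their mirror images, in which the order on $\xi$ is reversed and
 $R_{c+j}$ is replaced by $R_{c-j}$.
\end{enumerate}
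\end{definition}
The clauses of $N_{\pi,\bar a}$ are plain, and there is one integer sort less. Every
new edge of the sort graph starts in $\iota$ or joins two sorts that were already
joined by a path. So the new signature is admissible, and it is acyclic if the old one
was.

\begin{proposition}
\label{prop:elim}
$N$ is $\Z$-satisfiable if and only if some $N_{\pi,\bar a}$ is $\Z$-satisfiable.
\end{proposition}
\begin{proof}
Suppose that $N_0\cup D$ has a standard model. By Lemma~\ref{lem:ramsey} we may assume
that the values $\nu$ of the marks in this model realize a profile $\pi$. Choose a
minimal width vector $\bar a$ that is componentwise at most that of $\nu$. Items (a)
and (b) hold. For (c) put $\op u_j(J)=\nu(t(J))+j$. For (d) put
\[
 \op u_j(J,y)=\nu(t(J))+M(y-J_{p-1}-1)+j .
\]
If $y<J_p$, this value is below $\nu(t'(J))$ by~\eqref{eq:width}. For (e) put
$\op u_j(J,y)=\nu(t(J))\pm(M(y-1)+j)$. The values at non-increasing $J$ are irrelevant.
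We obtain a standard model of $N_{\pi,\bar a}$.

Conversely, let $K$ be a standard model of $N_{\pi,\bar a}$, and let $\nu$ be a
realization of $\pi$ with width vector $\bar a$. The gaps of $\nu$ may be much wider
than those of $K$. We compensate for this by a stretching. Put $h(0)=0$ and choose
$h(1)<h(2)<\cdots$ in $\omega$ such that
\[
 h(j)-h(j-1)>\nu_d(J)
\]
for every non-rigid gap $d$ and every $J$ with $J_{p(d)}=j$. This is possible because
only finitely many widths occur for each $j$.

We construct an embedding $e$ of $(\Z,<,(R_c)_c)$ into the carrier of $\xi$ in $K$. For
a mark $s$ let $e(\nu(s))=(hs)^K$. By (b), this is well defined and preserves the order
and the residues. Next let $\nu(t(J))<\nu(t'(J))$ be two consecutive values of $\nu$,
let $d=(t,t')$, and let $c$ be the residue of $t$. Between $t(hJ)^K$ and $t'(hJ)^K$
there is an increasing sequence of at least $\nu_d(J)-1$ elements that lie in
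$R_{c+1},R_{c+2},\dots$, in this order. If $d$ is rigid, it is given by (c). Otherwise
it is given by (d), since at least $\nu_d(J)$ indices $y$ lie strictly between
$h(J_{p-1})$ and $h(J_p)$, where $p=p(d)$. Map the integers between the two values to
an initial part of this sequence. If $\nu$ has a greatest or a least value, map the
integers beyond it to the elements provided by (e). Now $e$ is defined on all of $\Z$
and preserves $<$ and the $R_c$. By (a) it is an embedding.

Forget the symbols $\op u_j$ and restrict $K$ as follows. Restrict $\iota$ to
$h(\omega)$, every other lower sort to the values of its $\omega$-ground terms with
indices in $h(\omega)$, and $\xi$ to $e(\Z)$. Leave all remaining sorts unchanged.
These sets are non-empty and closed under all function symbols. Indeed, a symbol with a
restricted result sort has only lower argument sorts, and if the result sort is $\xi$,
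its values on the restricted arguments have the form $(hs)^K$. The resulting
substructure satisfies $N_0$. Identify $h(\omega)$ with $\omega$ and $e(\Z)$ with $\Z$.
This gives a standard interpretation in which every mark $s$ has the value $\nu(s)$. It
satisfies $D$, because $\nu$ satisfies the $\omega$-ground instances of $D$ and every
element of a lower sort is the value of an $\omega$-ground term. \qed
\end{proof}

\section{Refutational Completeness and Decidability}
\label{sec:complete}
Repeated use of Prop.~\ref{prop:elim} removes all integer sorts. The sort $\iota$ is
left, but it causes no difficulty.

\begin{lemma}
\label{lem:iota}
Let $N$ be a clause set whose sorts are $\iota$ and free sorts.
\begin{enumerate}[\rm(1)]
\item One can compute a clause set without interpreted sorts that is satisfiable if and
only if $N$ has a standard model.
\item If the signature is acyclic, it is decidable in elementary time whether $N$ has a
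standard model.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), make $\iota$ a free sort, and add a constant $\op c$, a unary symbol $\op s$,
the axioms of a strict linear order, and the clause $x<\op s(x)$. A standard model of
$N$ expands to a model of this set. Conversely, restricting $\iota$ in any model to the
values of $\op c,\op s(\op c),\op s(\op s(\op c)),\dots$ gives a standard model of $N$,
up to isomorphism.

For (2) we follow Ramsey~\cite{Ramsey}. Treat equality on the free sorts as a predicate
and add its axioms. By the usual term model construction, $N$ has a standard model if
and only if the $\omega$-ground instances of these clauses, with the comparisons on
$\iota$ evaluated, are propositionally satisfiable. By acyclicity the $\omega$-ground
atoms are objects. By Lemma~\ref{lem:ramsey} it suffices to try the uniform truth
assignments, and each of these need only be checked on one clause instance of each
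type. The number of types is elementary in the size of $N$. \qed
\end{proof}

\begin{theorem}
\label{thm:complete}
Given a set $N$ of plain clauses over an admissible signature, one can compute finitely
many clause sets $N_1,\dots,N_k$ of pure first-order logic such that $N$ is
$\Z$-unsatisfiable if and only if all $N_i$ are unsatisfiable. Running a complete
first-order calculus, such as superposition, on the $N_i$ is therefore sound and
refutationally complete with respect to the standard integers.
\end{theorem}
\begin{proof}
Apply Prop.~\ref{prop:elim} by induction on the number of integer sorts, and then
Lemma~\ref{lem:iota}\,(1). \qed
\end{proof}

Let $T_0=1$ and $T_{i+1}=2^{T_i}$. The class \textsc{Tower} consists of the problems
decidable in time $T_{q(n)}$ for an elementary function $q$. Whether a given Turing
machine halts within $T_n$ steps, with $n$ in unary, is complete for this class under
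elementary reductions~\cite{Schmitz}.

\begin{theorem}
\label{thm:tower}
The $\Z$-satisfiability of sets of plain clauses over acyclic signatures is decidable
and \textsc{Tower}-complete. For a bounded number of integer sorts it is decidable in
elementary time.
\end{theorem}
\begin{proof}
Decidability follows from Prop.~\ref{prop:elim} and Lemma~\ref{lem:iota}\,(2). In one
elimination step, the numbers of patterns, types, and profiles are elementary in the
size of the clause set. By Thm.~\ref{thm:qe}, the minimal width vectors form a finite
set defined by a Presburger formula of elementary size. Since quantifier elimination
for Presburger arithmetic takes elementary time~\cite{Oppen}, their entries are
elementarily bounded and they can be listed in elementary time. So one fixed elementary
function bounds the cost of each step, and there is one step for each integer sort.
This proves the upper bounds.

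For the lower bound take integer sorts $\xi_0,\dots,\xi_n,\eta$, parameters $\beta_i$
of sort $\xi_i$, symbols $\op g_i:\xi_i\to\eta$ for $i\le n$, and symbols
$\op f_i:\xi_i\to\xi_{i+1}$ and $\op f'_i:\xi_i\to\eta$ for $i<n$. Let $S_i(x,y)$
abbreviate $0\le x<y\le\beta_i\land\op g_i(y)\approx\op g_i(x)+1$. Consider the plain
clauses expressing
\begin{gather*}
 \beta_0\approx1,\qquad\op g_0(\beta_0)\approx1,\qquad\op g_i(0)\approx0,\qquad
 x<y\to\op g_i(x)<\op g_i(y),\\
 \op f_i(0)\approx1,\qquad S_i(x,y)\to\op f_i(y)\approx2\cdot\op f_i(x),\qquad
 \beta_{i+1}\approx\op f_i(\beta_i),\\
 \op f'_i(0)\approx1,\qquad S_i(x,y)\to\op f'_i(y)\approx2\cdot\op f'_i(x),\qquad
 \op g_{i+1}(\beta_{i+1})\approx\op f'_i(\beta_i).
\end{gather*}
They have a standard model in which each $\op g_i$ is the identity. In every standard
model, $\beta_i$ and $\op g_i(\beta_i)$ have the value $T_i$. Indeed, if this holds for
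$i$, then the strictly increasing function $\op g_i$ is the identity on $[0,T_i]$. So
$S_i$ is the successor relation on this interval, and $\op f_i(\beta_i)$ and
$\op f'_i(\beta_i)$ have the value $2^{T_i}$. With $S_n$ and binary predicates on
$\xi_n$, the usual clauses describe the computation table of a given Turing machine on
$[0,T_n]^2$ and require that its last row is halting. \qed
\end{proof}

\section{Cyclic Signatures}
\label{sec:cyclic}
We show that the hypotheses on the signature in the last two theorems are necessary. A
\emph{tiling problem} consists of a finite set $T$ of tiles and relations
$H,V\subseteq T^2$. A \emph{tiling} is a map $\N^2\to T$ in which horizontal neighbors
are in $H$ and vertical neighbors are in $V$. The existence of a tiling is
$\Pi^0_1$-complete~\cite{Berger}. The existence of a tiling in which a given tile $t_0$
occurs infinitely often in the first row is $\Sigma^1_1$-complete~\cite{Harel}.

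\begin{theorem}
\label{thm:main}
Fix the sorts and the non-constant free function symbols of a signature. Consider sets
of plain clauses over these symbols and arbitrary constants and predicate symbols.
Their $\Z$-unsatisfiability is
\begin{enumerate}[\rm(1)]
\item decidable, if the signature is acyclic,
\item $\Sigma^0_1$-complete, if it is admissible and not acyclic,
\item $\Pi^1_1$-complete, if it is not admissible.
\end{enumerate}
In particular, a sound and refutationally complete procedure exists if and only if the
signature is admissible.
\end{theorem}
\begin{proof}
The upper bounds in (1) and (2) are Thms.~\ref{thm:tower} and~\ref{thm:complete}. The
upper bound in (3) holds because every $\Z$-satisfiable set has a countable standard
model.

Suppose that a sort $\xi$ lies on a cycle. Compose the function symbols along a simple
cycle through $\xi$, filling their other arguments with constants. This gives a term
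$s[x]$, where both $x$ and $s[x]$ have sort $\xi$. The symbols have distinct result
sorts, so they are distinct. If we take $\Z$ as the carrier of every sort, we can
therefore make $s$ denote any function on $\Z$, by interpreting all but one of them as
projections.

Given a tiling problem, take a constant $\op c$, predicates $A$ and $P_t$ for $t\in T$,
and the clauses $A(\op c)$ and $A(x)\to A(s[x])$. Under the guard $A(x)\land A(y)$, add
clauses stating that exactly one $P_t(x,y)$ holds, and the clauses
\begin{align*}
 &\neg P_t(x,y)\lor\neg P_{t'}(s[x],y)&&\text{for }(t,t')\notin H,\\
 &\neg P_t(x,y)\lor\neg P_{t'}(x,s[y])&&\text{for }(t,t')\notin V.
\end{align*}
A model yields a tiling, by reading off the tiles at $(s^i[\op c],s^j[\op c])$. A
tiling yields a model in which $\op c=0$, $A$ is the set of even natural numbers, and
$s(2i)=2i+2$ for $i\in\N$. This proves (2).

For (3) we define a term $g[x]$ of an integer sort. If some integer sort lies on a
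cycle, take it as $\xi$ and let $g[x]=s[s[x]-1]$. In the model above we then have
$g(2i)=s(2i+1)$. Otherwise take a shortest path from a sort on a cycle to an integer
sort, let $\xi$ be its start, and obtain $g[x]$ by composing the symbols along this
path. These symbols are distinct, and they differ from those in $s$, since their result
sorts lie on no cycle. In both cases the values $g(2i)$ in the model above can be
chosen freely. Add the plain clauses
\[
 A(x)\to0\le g[x],\qquad A(x)\to P_{t_0}(x,\op c)\lor g[s[x]]<g[x].
\]
Since $\N$ has no infinite descending chain, $t_0$ occurs infinitely often in the first
row of the tiling obtained from any standard model. Conversely, given such a tiling,
let $g(2i)$ be the distance from position $i$ to the first occurrence of $t_0$ at or
after $i$. \qed
\end{proof}

Some restriction on arithmetic with variables is needed as well. If terms $x+2$ were
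allowed, they could serve as $s[x]$ in this proof. A single free function symbol from
one integer sort to another could serve as $g$, and would make the problem
$\Pi^1_1$-complete.

\section{Arrays}
\label{sec:arrays}
An \emph{array clause set} is a set of plain clauses over two integer sorts $\idx$ and
$\val$, whose variables have sort $\idx$, and whose free symbols are parameters of
either sort and \emph{arrays} $\op a:\idx^k\to\val$. Both examples in the introduction
are of this kind. Unlike the array property fragment~\cite{BMS}, these clauses can
state that an array is injective or strictly sorted. Their complexity is nevertheless
that of the Bernays--Sch\"onfinkel class without any arithmetic.

\begin{theorem}
The $\Z$-satisfiability of array clause sets is \textsc{NExpTime}-complete.
\end{theorem}
\begin{proof}
Satisfiability of Bernays--Sch\"onfinkel clauses without equality is
\textsc{NExpTime}-hard~\cite{Lewis}, and a satisfiable set of such clauses has a
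countably infinite model. Replacing each atom $P(\bar t)$ by $\op a_P(\bar t)\approx0$
gives the lower bound.

For the upper bound, let $t_1,\dots,t_k$ be the maximal non-variable terms of sort
$\idx$, together with $0$. They are ground. Let $M$ be the product of the moduli used
on $\idx$. Take a standard model, and number the $t_i$ so that their values $v_i$ are
non-decreasing. Consider the constraints on the $\idx$-parameters that fix the residue
of each $t_i$ modulo $M$ and the sign of each $t_{i+1}-t_i$ as in this model. Write
them as a system of linear equations over $\N$ that has the differences $t_{i+1}-t_i$
among its variables. The componentwise minimal solutions of such a system have
polynomial bit size~\cite{Pottier}. So there are parameter values of polynomial bit
size for which the $t_i$ take values $v'_i$ with the same order and residues, and with
$v'_{i+1}-v'_i\le v_{i+1}-v_i$.

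Define $e(z)=z+v_i-v'_i$, where $i$ is the largest index with $v'_i\le z$, or $i=1$ if
there is none. The map $e$ is strictly increasing, preserves residues modulo $M$, and
sends $v'_i$ to $v_i$. Composing the arrays with $e$ therefore gives a standard model
with the new parameter values.

Guess these values and let $L$ be the largest $|v'_i|$. Every integer either lies in
$[-L,L]$ or has a unique representation $\pm(L+M(y-1)+j)$ with $y\in\omega$ and
$1\le j\le M$. Substitute these exponentially many alternatives for the variables in
all possible ways, keeping the $y$ as variables. Each atom on $\idx$ becomes a Boolean
combination of comparisons between the $y$. Each array term becomes a term $f(\bar y)$,
with one symbol $f$ for each array and each choice of alternatives for its arguments.
We obtain a formula as in Thm.~\ref{thm:qe} of exponential size, with polynomial $m$.
Guess a disjunct of its elimination and test it for integer solvability. The test takes
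nondeterministic polynomial time in the size of the disjunct. \qed
\end{proof}

The two sorts must be kept apart. If a parameter $\beta$ could be used both as an index
and as a value, then a strictly increasing array with $\op a(0)\approx0$ and
$\op a(\beta)\approx\beta$ would define the successor relation on $[0,\beta]$, as in
the proof of Thm.~\ref{thm:tower}. Leaving $\beta\ge0$ otherwise unconstrained would
then encode the halting problem.

\section{Conclusions}
For plain clauses, the sort graph decides whether complete reasoning over the standard
integers is possible. Where it is possible, neither sufficient completeness nor
compactness is needed, although the integer-valued free symbols then stand for
infinitely many unknowns. A list sort with a length function lies on the other side of
the border. Completeness results for such signatures have to restrict the clauses
further.

Our procedure transforms the input before a first-order prover is called. It enumerates
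profiles and is not meant to be run in this form. A practical version should generate
profiles on demand during saturation and use Thm.~\ref{thm:qe} as its background
solver. We have also left open the corresponding classification for rational sorts.
For real sorts, set theory intervenes: plain clauses with a symbol $\op f:\R^2\to\Z$ can
state that a free predicate orders $\R$ linearly and that each $\op f(\cdot,z)$ is
injective on the predecessors of $z$. By a classical observation of Sierpi\'nski, such
an order exists if and only if the continuum hypothesis holds.

\end{document}
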